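\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\rn{\mathbb R^n}
\newcommand\eps{\varepsilon}
\newcommand\M{\mathcal M}
\newcommand\T{\mathcal T}
\newcommand\dist{\operatorname{dist}}

\title{Optimal higher regularity of the local fractional maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 46E35}

\begin{document}

\begin{abstract}
We determine how many derivatives the local fractional maximal operator of order $1<\alpha<n$ gains on $L^p$. In every dimension $n\ge2$, it gains more than one derivative exactly when $p>(2n-1)/(2n-2)$. For these $p$ and $n\ge4$, the optimal order of smoothness is
$\min\{\alpha,\,1+1/p,\,n-(2n-1)/(2p)\}$.
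In dimensions two and three we prove the same formula outside one interval of exponents. No regularity of the boundary is assumed. Explicit examples show that each of the three restrictions is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The fractional maximal operator
\[
\M_\alpha u(x)=\sup_{r>0}\frac{r^\alpha}{|B(x,r)|}\int_{B(x,r)}|u(y)|\,dy
\]
is a nonlinear companion of the Riesz potential of order $\alpha$, see \cite{AH}. The Riesz potential gains $\alpha$ derivatives. Kinnunen and Saksman \cite{KS} proved that $\M_\alpha$ gains one derivative when $\alpha\ge1$, and smoothing of order at most one has been studied further in \cite{BRS} and \cite{HT}. Above order one, the corners created by the supremum become an obstacle. For the simpler map $u\mapsto|u|$, they limit the smoothness in $L^p$ to $1+1/p$, see \cite{BM} and \cite{O}. Higher derivatives of the Hardy--Littlewood maximal function in dimension one are considered in \cite{LMPW} and \cite{W}.

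For an open set $\Omega\subsetneq\rn$, the local operator $\M_{\alpha,\Omega}$ is obtained by admitting only the radii $r<\dist(x,\rn\setminus\Omega)$. The main theorem of Heikkinen, Kinnunen, Korvenp\"a\"a and Tuominen \cite[Theorem 3.2]{HKKT} says that if
\begin{equation}\label{old range}
p>\frac n{n-1},\qquad 1\le\alpha<1+\min\Big\{\frac{n-1}p,\ n-\frac{2n}{(n-1)p}\Big\}
\end{equation}
and $u\in L^p(\Omega)$, then $\M_{\alpha,\Omega}u$ has a weak gradient in $L^{np/(n-(\alpha-1)p)}(\Omega)$. Ramos, Saari and Weigt \cite{RSW} bounded the gradient in $L^p(\Omega)$ for every $p>1$ when $\alpha>1$ and $\Omega$ is bounded. They also treated $\alpha=1$ under additional assumptions on $p$ or $\Omega$. All these results concern the first derivative.

We show that the smoothing does not stop there, and we find where it stops. Let
\[
s_n(p)=\min\Big\{1+\frac1p,\ n-\frac{2n-1}{2p}\Big\}.
\]
For $n\ge4$ and every bounded open set $\Omega$, we prove in Theorem \ref{main} that
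\begin{equation}\label{intro}
\|\M_{\alpha,\Omega}u\|_{W^{s,p}(\Omega)}\le C\|u\|_{L^p(\Omega)}
\end{equation}
whenever $1<s<\min\{\alpha,s_n(p)\}$. If $1<\alpha<n$, then \eqref{intro} is false for every $s>1$ that exceeds $\min\{\alpha,s_n(p)\}$, already when $\Omega$ is a cube. The same holds for $n=3$ unless $3/2<p<2$, and for $n=2$ unless $3/2<p<4$. In these two intervals we prove \eqref{intro} for a smaller, but nonempty, range of $s>1$. Thus, in every dimension and for $1<\alpha<n$, the operator gains more than one derivative if and only if
\[
p>\frac{2n-1}{2n-2}.
\]
This threshold lies below $n/(n-1)$. Hence the gradient found in \cite{HKKT} is itself fractionally differentiable throughout the range \eqref{old range}, except at $\alpha=1$, where scaling forbids it. We do not decide the borderline value of $s$, nor the optimal order in the two intervals above.

The proof uses the variables $x$ and $t=r^2-|x|^2$. In them, the integral of $u$ over $B(x,r)$ is a superposition of plane waves, and the admissible pairs $(x,t)$ form a convex set. This is a form of the convexity observed in \cite{RSW}, from which we also take the distinction between balls that reach the boundary and balls that do not. A single wave does no harm, because a nearly optimal radius can follow its front. Smoothness is lost only where two transversal waves meet. This principle is familiar from null forms \cite{KM} and from the broad--narrow method \cite{BG}. Section \ref{sec waves} contains the resulting bilinear estimate. For waves of very different frequencies it needs a sparseness assumption, which we derive in Section \ref{sec main} from the optimality of the radius. Section \ref{sec examples} contains the examples. The main one is built on two Cantor sets of dimension close to $1/2$.

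\section{Notation and preliminaries}

Throughout, $n\ge2$ and $p'=p/(p-1)$. We write $a\lesssim b$ for $a\le Cb$, and $a_\pm=\max\{\pm a,0\}$. When a parameter $0<h\le1/2$ has been fixed, we set $\Lambda=\log(2/h)$ and write $a\lessapprox b$ for $a\le C\Lambda^Cb$. We denote $\delta(x)=\dist(x,\rn\setminus\Omega)$. Functions on $\Omega$, including $\M_{\alpha,\Omega}u$, are extended by zero.

We use the exponents
\[
p_0=\frac{2n-1}{2n-2},\qquad p_1=\min\Big\{\frac32,\frac{2n+1}{2n-2}\Big\},\qquad
p_2=\begin{cases}4,&n=2,\\2,&n\ge3.\end{cases}
\]
Let $\tilde s_n(p)$ be equal to $s_n(p)$ for $p\notin(p_1,p_2)$ and affine in $1/p$ on $[p_1,p_2]$. Then $\tilde s_n=s_n$ for $n\ge4$, while
\[
\tilde s_3(p)=2-\tfrac1p\quad(\tfrac32\le p\le2),\qquad
\tilde s_2(p)=\tfrac75-\tfrac3{5p}\quad(\tfrac32\le p\le4).
\]
In all dimensions, $\tilde s_n(p)>1$ if and only if $p>p_0$.

Let $\Delta_h^2F(x)=F(x+h)+F(x-h)-2F(x)$. For $1<s<2$ we have $\|\Delta^2_hF\|_p\lesssim|h|^s\|F\|_{W^{s,p}}$, and this also holds locally. Conversely, if $1<s<s'<2$, then
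\begin{equation}\label{nikolskii}
\|F\|_{W^{s,p}(\rn)}\lesssim\|F\|_p+\sup_{h\ne0}|h|^{-s'}\|\Delta_h^2F\|_p,
\end{equation}
see \cite[Chapter V]{St}. For a supremum, only lower bounds for $\Delta_h^2F$ are directly available. The next lemma shows that they suffice up to the exponent of \cite{BM} and \cite{O}.

\begin{lemma}\label{one-sided}
Let $F\in L^p(\rn)$ and $0<s<1+1/p$. If $\|(\Delta_h^2F)_-\|_p\le C_0|h|^s$ for all $h$, then $\|\Delta_h^2F\|_p\le C(s,p)C_0|h|^s$ for all $h$.
\end{lemma}

\begin{proof}
For a positive integer $K$ we have
\[
\Delta^2_{Kh}F(x)=\sum_{|k|<K}(K-|k|)\Delta_h^2F(x+kh).
\]
Move the negative parts to the left, and use $(\sum a_k)^p\ge\sum a_k^p$ for $a_k\ge0$. This gives
\[
\tfrac12K^{1+1/p}\|(\Delta_h^2F)_+\|_p\le\|\Delta^2_{Kh}F\|_p+K^2C_0|h|^s.
\]
Hence $\|\Delta_h^2F\|_p\le2K^{-1-1/p}\|\Delta_{Kh}^2F\|_p+3KC_0|h|^s$. Choose $K$ with $2K^{s-1-1/p}\le1/2$ and iterate. The remainder tends to zero, since $\|\Delta_h^2F\|_p\le4\|F\|_p$.
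\end{proof}

For $q\ge1$ and $\ell,\mu>0$, the fundamental theorem of calculus gives
\begin{equation}\label{sob}
\sup_{[-\ell,\ell]}|w|^q\lesssim\frac{1+\mu\ell}{\ell}\int_{-\ell}^\ell\big(|w|^q+|w'/\mu|^q\big).
\end{equation}

In the plane, and only there, we need the local smoothing theorem of Guth, Wang and Zhang \cite[Theorem 1.2]{GWZ}. We state its standard consequence for circular means, which follows by expanding them into half-waves as in \cite{MSS}. Let $\mathcal A_\varrho f(x)$ be the mean of $f$ over $\partial B(x,\sqrt\varrho)$. Let $\mathcal P_\mu$, $\mu=1,2,4,\dots$, be inhomogeneous Littlewood--Paley projections.

\begin{theorem}\label{gwz}
If $\Xi\subset(0,\infty)$ is compact and $\eps>0$, then
\[
\|\mathcal A_\varrho\mathcal P_\mu f\|_{L^4(\mathbb R^2\times\Xi)}
+\mu^{-1}\|\partial_\varrho\mathcal A_\varrho\mathcal P_\mu f\|_{L^4(\mathbb R^2\times\Xi)}
\lesssim\mu^{-1/2+\eps}\|f\|_{L^4(\mathbb R^2)}.
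\]
\end{theorem}

\section{Estimates for integrals over balls}\label{sec waves}

In this section $f$ vanishes outside $B(0,1)$. For $z=(x,t)\in\mathbb R^{n+1}$, let
\[
\Phi_y(z)=t+2x\cdot y-|y|^2,\qquad Vf(z)=\int_{\{y:\,\Phi_y(z)>0\}}f(y)\,dy.
\]
If $t=r^2-|x|^2$, then $Vf(z)$ is the integral of $f$ over $B(x,r)$.

Fix $\varphi\in C_c^\infty(-1,1)$ with integral one and with vanishing moments of orders $1,\dots,n$. Put $\psi_0(a)=\int_{-\infty}^a\varphi$ and $\psi(a)=\psi_0(a)-\psi_0(a/2)$. Then $\psi=\Psi^{(n)}$ for a smooth $\Psi$ supported in $[-2,2]$. Define
\[
V_1f(z)=\int f(y)\psi_0(\Phi_y(z))\,dy,\qquad
V_\lambda f(z)=\int f(y)\psi(\lambda\Phi_y(z))\,dy
\]
for $\lambda=2,4,8,\dots$. Then $Vf=\sum_{\lambda\ge1}V_\lambda f$ pointwise. The derivatives of $V_1f$ are $O(\|f\|_1)$. For $\lambda\ge2$, a \emph{wave generated by $f$} is a function
\[
W(z)=\int f(y)\vartheta(y)\psi^{(j)}(\lambda\Phi_y(z))\,dy,\qquad|\vartheta|\lesssim1,\quad0\le j\le5.
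\]

\begin{lemma}\label{waves}
Let $W$ be a wave generated by $f$.
\begin{itemize}
\item[(a)] $|W(x,t)|\lesssim\lambda^{-1/p'}\|f\|_p$ for $|x|\le3$ and $1\le p\le\infty$.
\item[(b)] $\int|W|^2\,dz\lesssim\lambda^{-n-1}\|f\|_2^2$.
\item[(c)] If $f=0$ in $B(y',d)$ and $|b|\le d^2/2$, then
\[
\int_{\{\Phi_{y'}=b\}}|W|^2\,dx\lesssim\lambda^{-n-1}d^{-2}\|f\|_2^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The set of $y\in B(0,1)$ with $|\Phi_y(z)|\le2/\lambda$ has measure $O(1/\lambda)$, which gives (a). For the rest we may assume $\vartheta=1$ and $j=0$. We have
\[
W(x,t)=\frac1{2\pi\lambda}\int\hat\psi(\xi/\lambda)e^{i\xi t}\int f(y)e^{-i\xi|y|^2}e^{2i\xi x\cdot y}\,dy\,d\xi.
\]
Plancherel's theorem in $t$ and $x$ gives
\[
\|W\|_2^2=C\lambda^{-2}\|f\|_2^2\int|\hat\psi(\xi/\lambda)|^2|\xi|^{-n}\,d\xi.
\]
This proves (b), since $\hat\psi(\xi)=O(|\xi|^n)$.

For (c), write $y=y'+\rho\omega$ with $|\omega|=1$. By the triangle inequality we may assume that $D\le\rho\le2D$ on the support of $f$, where $D\ge d$, provided that we prove the bound with $D$ in place of $d$. On the hyperplane $\{\Phi_{y'}=b\}$,
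\[
\Phi_y=2\rho\big((x-y')\cdot\omega-\tau(\rho)\big),\qquad\tau(\rho)=\frac{\rho^2-b}{2\rho},\qquad\tau'(\rho)\ge\frac14.
\]
Thus $W=\int_{S^{n-1}}g_\omega^{0}((x-y')\cdot\omega)\,d\omega$, where
\[
g^k_\omega(a)=\int f(y'+\rho\omega)(2\lambda\rho)^{-k}\Psi^{(n-k)}\big(2\lambda\rho(a-\tau(\rho))\big)\rho^{n-1}\,d\rho.
\]
The $k$th derivative of $g_\omega^k$ is $g_\omega^0$. Schur's test gives
\[
\|g_\omega^k\|_2^2\lesssim(\lambda D)^{-2k-2}D^{n-1}\int|f(y'+\rho\omega)|^2\rho^{n-1}\,d\rho.
\]
By Plancherel's theorem in polar coordinates and the Cauchy--Schwarz inequality,
\begin{align*}
\int|W|^2\,dx&\lesssim\iint|\widehat{g^0_\omega}(\xi)|^2|\xi|^{1-n}\,d\xi\,d\omega
\lesssim\int\|g^0_\omega\|_2\|g_\omega^{n-1}\|_2\,d\omega\\
&\lesssim\lambda^{-n-1}D^{-2}\|f\|_2^2.\qedhere
\end{align*}
\end{proof}

Fix a compact set $U\subset\{|x|\le2,\ t+|x|^2>0\}$. For $0\le\ell\le4$, let
\[
S_\lambda^\ell f(x)=\sup\sum_{i+j\le2}\lambda^{-i-j}|\partial_{x_1}^i\partial_t^jV_\lambda f(x+\sigma e_1,t)|.
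\]
The supremum is over $|\sigma|\le\ell$ and $t$ with $(x+\sigma e_1,t)\in U$, and it is zero if there are no such points.

\begin{lemma}\label{linear}
If $1<p\le3/2$, then
\[
\|S^\ell_\lambda f\|_{2p}\lesssim(1+\lambda\ell)^{1/(2p)}\lambda^{-n/p'}\|f\|_p.
\]
If $p_2\le q<\infty$ and $s<1+1/q$, then
\[
\|S^\ell_\lambda f\|_{q}\lesssim(1+\lambda\ell)^{1/q}\lambda^{-s}\|f\|_q.
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda$ is large and $\ell\ge1/\lambda$. Insert a smooth cutoff equal to one on $U$ and supported in a slightly larger compact set $U'$. Applying \eqref{sob} in $x_1$ and $t$, we get for every $q\ge1$
\[
\|S_\lambda^\ell f\|_q\lesssim(1+\lambda\ell)^{1/q}\lambda^{1/q}\sum_W\|W\|_{L^q(U')},
\]
with boundedly many waves $W$ generated by $f$.

Interpolation between Lemma \ref{waves}(b) and $\|W\|_\infty\lesssim\|f\|_1$ gives $\|W\|_{p'}\lesssim\lambda^{-(n+1)/p'}\|f\|_p$. The first claim follows by H\"older's inequality, since $2p\le p'$.

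For the second claim we need $\|W\|_{L^q(U')}\lesssim\lambda^{-1-2/q+\eps}\|f\|_q$. For $q=\infty$ this is Lemma \ref{waves}(a), so by interpolation it suffices to treat $q=p_2$. If $n\ge3$, it follows from Lemma \ref{waves}(b). If $n=2$, then
\[
W(x,t)=\pi\int\psi^{(j)}\big(\lambda(t+|x|^2-\varrho)\big)\mathcal A_\varrho(\vartheta f)(x)\,d\varrho.
\]
Insert $\sum_\mu\mathcal P_\mu$, and integrate by parts once when $\mu\le\lambda$. Theorem \ref{gwz} gives
\[
\|W\|_{L^4(U')}\lesssim\lambda^{-1}\sum_\mu\min\{1,\mu/\lambda\}\mu^{-1/2+\eps}\|f\|_4\lesssim\lambda^{-3/2+\eps}\|f\|_4.\qedhere
\]
\end{proof}

Next we sort the waves by direction. For $c\in\mathbb R$, let $v_c=(e_1,-2c)$, so that
\[
\Phi_y(z+\sigma v_c+(0,\tau))=\Phi_y(z)+2\sigma(y_1-c)+\tau.
\]
We use the two-dimensional tiles
\[
\T(c,\ell,\theta)=\{\sigma v_c+(0,\tau):|\sigma|\le\ell,\ |\tau|\le\theta\}.
\]
Note that $\T(c,\ell,\theta)\subset\T(c',\ell,\theta+2\ell|c-c'|)$.

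The letters $I$ and $I'$ denote dyadic subintervals of $[-1,1]$. We write $c_I$ for the center of $I$, $kI$ for its closed concentric dilate, and $f_I$ for the restriction of $f$ to $\{y_1\in I\}$. We call $I$ and $I'$ \emph{separated} if $5I\cap5I'=\emptyset$. Let $\partial_I$ be the derivative along $v_{c_I}$. For $\lambda\ge2$, set
\[
a_{I,\lambda}^{\ell,\theta}f(z)=\sup_{z+\T(c_I,\ell,\theta)}\ \sum_{i+j\le3}(\lambda|I|)^{-i}\lambda^{-j}|\partial_I^i\partial_t^jV_\lambda f_I|.
\]
Each term of the sum is the modulus of a wave generated by $f_I$.

\begin{lemma}\label{tiles}
Let $\theta\ge\max\{1/\lambda,\ell|I|\}$, $R=\lambda\ell|I|$ and $a=a_{I,\lambda}^{\ell,\theta}f$. Then
\begin{gather}
a(z)\lesssim\int_{\{y:\,|\Phi_y(z)|\le4\theta\}}|f_I(y)|\,dy,\label{a1}\\
\int\sup_ta(x,t)^2\,dx\lesssim(1+R)\lambda^{-n}\|f_I\|_2^2.\label{a2}
\end{gather}
Suppose in addition that $d/2\le|y_1-y_1'|\le2d$ for all $y_1\in I$, and that $\ell d\lesssim\max\{\theta,\theta'\}$. Then the slab $\Pi=\{|\Phi_{y'}|\le4\theta'\}$ satisfies
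\begin{align}
\int_{\Pi\cap\{|x|\le2\}}a\,dz&\lesssim\frac{\theta\theta'}{d}\|f_I\|_1,\label{a3}\\
\int_\Pi a^2\,dz&\lesssim(1+R)\lambda^{-n}\frac{\theta\theta'}{d^2}\|f_I\|_2^2.\label{a4}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{a1} follows from the support of $\psi$. It implies \eqref{a3}, because the two slabs meet each $(x_1,t)$-plane in a parallelogram of area $O(\theta\theta'/d)$.

Apply \eqref{sob} along $v_{c_I}$ with $\mu=\lambda|I|$, and in $t$ with $\mu=\lambda$. Taking $t$ over the whole line and using Lemma \ref{waves}(b), we obtain \eqref{a2}. Taking $t$ over the tile, we find that $a(z)^2$ is at most $C(1+R)\lambda\theta$ times the mean over $z+\T(c_I,\ell,\theta)$ of boundedly many squares $|W|^2$.

Translates of $\Pi$ by elements of the tile lie in $\{|\Phi_{y'}|\le C\max\{\theta,\theta'\}\}$. If $\max\{\theta,\theta'\}$ is at most a small multiple of $d^2$, then \eqref{a4} follows from Lemma \ref{waves}(c). If $\theta'\gtrsim d^2$, it follows from Lemma \ref{waves}(b). If $\theta\gtrsim d^2$, it follows from \eqref{a2}.
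\end{proof}

Let $A=3000$. For $k=2,3$ and $0<\ell\le1$, define
\[
\rho_k(I,\ell,z)=\sum_{\lambda\ge2}\min\{1,\lambda\ell|I|\}^k\,a_{I,\lambda}^{\ell,A\ell|I|}f(z).
\]
Clearly $\rho_3\le\rho_2$. By Taylor's theorem there is a polynomial $P$ of degree less than $k$ such that
\begin{equation}\label{taylor}
|Vf_I-P|\lesssim\rho_k(I,\ell,z)+\ell^2\|f_I\|_1\quad\text{on }z+\T(c_I,\ell,A\ell|I|).
\end{equation}

For the rest of this section, $p_0\le p\le p_1$ and $\beta=n(p-1)$. Then
\begin{equation}\label{beta}
p\,s_n(p)=\beta+\tfrac12,\qquad\max\{\tfrac12,p-1\}<\beta\le p+\tfrac12.
\end{equation}

The first estimate handles balls that nearly reach the boundary. Let $T\colon\rn\to\mathbb R$ be concave and $2$-Lipschitz. Let $-2c(x)$ be its right derivative with respect to $x_1$, so that $|c(x)|\le1$. If $|x|\le1$ and $c(x)\notin5I$, put
\[
\rho^T(I,\ell,x)=\sup_{|t-T(x)|\le4\ell}\rho_2(I,\ell,(x,t)).
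\]
Otherwise put $\rho^T(I,\ell,x)=0$.

\begin{lemma}\label{boundary}
We have $\|\rho^T(I,\ell,\cdot)\|_p\lesssim\ell^{s_n(p)}\|f_I\|_p$, uniformly in $T$.
\end{lemma}

\begin{proof}
Define $b_\lambda$ like $\rho^T$, with $a_{I,\lambda}^{\ell,A\ell|I|}f$ in place of $\rho_2$. Let $R=\lambda\ell|I|$ and $\theta=\ell\max\{1,1/R\}$. For $y_1\in I$, the function $x_1\mapsto\Phi_y(x,T(x))$ is concave. Its right derivative $2(y_1-c(x))$ has modulus at least $|I|$ where $c(x)\notin5I$. Hence \eqref{a1} gives
\[
\|b_\lambda\|_1\lesssim\min\{1,\theta/|I|\}\|f_I\|_1.
\]
We linearize the supremum and interpolate with \eqref{a2}. Since $2-p\ge1/2$,
\begin{align*}
\min\{1,R\}^{2p}\|b_\lambda\|_p^p
&\lesssim\min\{1,R\}^{2p}(1+R)^{p-1}\lambda^{-\beta}(\theta/|I|)^{1/2}\|f_I\|_p^p\\
&\lesssim\ell^{\beta+1/2}|I|^{\beta-1/2}\min\{R^{2p-\beta-1/2},R^{p-1-\beta}\}\|f_I\|_p^p.
\end{align*}
By \eqref{beta}, the $p$th roots can be summed over $\lambda$.
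\end{proof}

The second estimate is bilinear. Let $\nu(I)=\int_{B(0,1)\cap\{y_1\in I\}}(1+|f|)^p\,dy$.

\begin{lemma}\label{pair}
Let $f\ge0$, $\|f\|_p\le1$, $\kappa\ge1$, $h\le1/2$ and $0<h\le w\le L\le1$. Let $I$ and $I'$ be separated, and let $Z$ be the graph of a Borel function over a Borel set $X\subset B(0,1)$. Assume that
\[
\rho_3(I,L,z)>\kappa L^2\quad\text{and}\quad\rho_3(I',w,z)>\kappa w^2\qquad(z\in Z).
\]
Assume also that no two points of $Z$ differ by a vector
\begin{equation}\label{forbidden}
\sigma v_c+(0,\tau),\qquad c\in\overline{I'},\quad|\tau|\le2w|I'|,\quad10w\le|\sigma|\le L/2.
\end{equation}
Then $|X|\lessapprox(h^{s_n(p)-2}/\kappa)^{2p}\,\nu(I)\nu(I')$.
\end{lemma}

\begin{proof}
By Lemma \ref{waves}(a), the frequencies $\lambda>h^{-C}$ contribute at most $h^2/4$ to $\rho_3$ if $C$ is large. For the remaining frequencies, so does the part of $f$ above the height $h^{-C'}$, whose $L^1$ norm is at most $h^{C'(p-1)}$. Split the rest of $f$ according to the sets $\{f\le1\}$ and $\{2^{k-1}<f\le2^k\}$, $k\ge1$.

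After dividing $X$ into $O(\Lambda^4)$ parts, we may assume that there are frequencies $\mu,\lambda$ and pieces $f^1,f^2$ of $f$ such that, on $Z$,
\[
a_{I,\mu}^{L,AL|I|}f^1\ge\eta\gtrapprox\frac{\kappa L^2}{\min\{1,R\}^3},\qquad
a_{I',\lambda}^{w,Aw|I'|}f^2\ge\eta'\gtrapprox\frac{\kappa w^2}{\min\{1,R'\}^3}.
\]
Here $R=\mu L|I|$ and $R'=\lambda w|I'|$. By the choice of the pieces,
\begin{equation}\label{level}
\|f^1_I\|_1^{2-p}\|f_I^1\|_2^{2(p-1)}\lesssim\nu(I),
\end{equation}
and similarly for $f^2_{I'}$.

Let $d=|c_I-c_{I'}|$, so that $d\ge\frac52(|I|+|I'|)$. Put
\[
\theta=2ALd\max\{1,1/R\},\qquad\theta'=2Aw|I'|\max\{1,1/R'\},
\]
and let $a=a_{I,\mu}^{2L,\theta}f^1$ and $a'=a_{I',\lambda}^{w,\theta'}f^2$. Let
\[
\tilde Z=\{z+(0,\tau):z\in Z,\ |\tau|\le w|I'|\},\qquad Y=\{a\ge\eta\}\cap\{|x|\le2\}.
\]
Then $|\tilde Z|=2w|I'||X|$ and $a'\ge\eta'$ on $\tilde Z$. Moreover, $\tilde Z+\sigma v_c\subset Y$ for $c\in I'$ and $|\sigma|\le L$.

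Cut a line with direction $v_c$, $c\in I'$, into segments of parameter length $L/2$. A segment that meets $\tilde Z$ lies in $Y$. By the assumption on \eqref{forbidden}, it meets $\tilde Z$ in a set of parameter length at most $10w$. For $y_1'\in I'$, the slab $\Pi=\{|\Phi_{y'}|\le4\theta'\}$ is a union of such lines, with $c=y'_1$. Therefore
\[
|\tilde Z\cap\Pi|\lesssim(w/L)|Y\cap\Pi|.
\]
Integrate \eqref{a1} for $a'$ over $\tilde Z$, and bound $|Y\cap\Pi|$ by Chebyshev's inequality and either \eqref{a3} or \eqref{a4}. Since $d\le2$, this gives
\begin{align*}
\eta\eta'|\tilde Z|&\lesssim\frac wL\,\frac{\theta\theta'}{d^2}\|f^1_I\|_1\|f^2_{I'}\|_1,\\
\eta^2\eta'|\tilde Z|&\lesssim\frac wL\,\frac{\theta\theta'}{d^2}(1+R)\mu^{-n}\|f^1_I\|_2^2\|f^2_{I'}\|_1.
\end{align*}
Using instead \eqref{a1} for $a$ and \eqref{a4} for $a'$, we get
\[
\eta\eta'^2|\tilde Z|\le\int aa'^2\,dz\lesssim\frac{\theta\theta'}{d^2}(1+R')\lambda^{-n}\|f^1_I\|_1\|f^2_{I'}\|_2^2.
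\]
Take the geometric mean of these three inequalities with the weights $3-2p$, $p-1$ and $p-1$. This is possible because $p\le3/2$. By \eqref{level},
\[
|X|\lessapprox\frac Ld\Big(\frac wL\Big)^{2-p}\,
\frac{(L|I|)^\beta(w|I'|)^\beta}{(\kappa L^2)^p(\kappa w^2)^p}\,\gamma(R)\gamma(R')\,\nu(I)\nu(I'),
\]
where
\[
\gamma(R)=\max\{1,1/R\}(1+R)^{p-1}R^{-\beta}\min\{1,R\}^{3p}.
\]
By \eqref{beta}, we have $\gamma\lesssim1$ and $|I|^\beta|I'|^\beta/d\lesssim1$. The remaining powers satisfy
\[
L^{\beta-p-1}w^{\beta-3p+2}\le w^{2\beta+1-4p}\le h^{2p(s_n(p)-2)}.\qedhere
\]
\end{proof}

\section{Second differences of the local fractional maximal function}\label{sec main}

We first work with radii of a fixed size. Let $m\ge0$ be smooth, radial in $x$, and compactly supported in $\{|x|<1,\ t+|x|^2>0\}$. Let $T$ be concave and $2$-Lipschitz, and let $u\ge0$ vanish outside $B(0,1)$. Define
\begin{equation}\label{model}
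G=m\,Vu,\qquad F(x)=\max_{t\le T(x)}G(x,t).
\end{equation}
Both functions are continuous. Constants may depend on $m$, but not on $T$.

We call $(x,t)$ a \emph{maximizer} if $t\le T(x)$ and $G(x,t)=F(x)$. For $x\in X_0=\{F>0\}\subset B(0,1)$, let $z(x)=(x,t(x))$ be the maximizer with the largest $t$. It is a Borel function of $x$. Since $F\ge0$, the second differences of $F$ can be negative only on $X_0$.

Take the set $U$ of Section \ref{sec waves} to be a neighborhood of $\operatorname{supp}m$. Fix $\ell_0\le1/2$ so small that $\operatorname{supp}m+\T(0,\ell_0,2A\ell_0)\subset U$. Let $0<h\le\ell_0$. A \emph{length} is a number $2^jh\le\ell_0$ with $j\ge0$, and $\ell_1$ is the largest length.

Let $p_0\le p\le p_1$, $p_2\le q<\infty$ and $1<s<1+1/q$. Let $u=f+g$ with $f,g\ge0$. We are going to prove that, for every $\kappa>0$,
\begin{equation}\label{weak}
\big|\{\Delta^2_{he_1}F<-C\Lambda^3\kappa h^2\}\big|
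\lessapprox\Big(\frac{h^{s_n(p)-2}\|f\|_p}\kappa\Big)^p+\Big(\frac{h^{s-2}\|g\|_q}\kappa\Big)^q.
\end{equation}
We may assume that $\kappa\ge\|f\|_p+\|g\|_q$, since otherwise the right side is bounded from below. By homogeneity we may also assume that $\|f\|_p=1$. (If $f=0$, all conditions on $f$ below hold trivially.) The functions $\rho_k$ and $\rho^T$ always refer to $f$.

We say that $I$ is \emph{rough at $(x,\ell)$} if $|I|\ge h^{2p'}$ and $\rho_3(I,\ell,z(x))>\kappa\ell^2$. For lengths $w\le L$, separated $I,I'$ and a sign $\varsigma$, let $X(I,L,I',w,\varsigma)$ be the Borel set of those $x\in X_0$ for which
\begin{itemize}
\item $I$ is rough at $(x,L)$ and $I'$ is rough at $(x,w)$;
\item no point $z(x)+\sigma v_c+(0,\tau)$, with parameters as in \eqref{forbidden} and $\varsigma\sigma>0$, is a maximizer.
\end{itemize}
The second condition is void if $L<20w$.

Let $E=-\Delta^2_{he_1}T$. We call $x\in X_0$ \emph{regular} if it lies in none of the sets $X(I,L,I',w,\varsigma)$ and if, for all lengths $\ell$ and all $|I|\ge h^{2p'}$,
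\begin{gather}
\sum_\lambda\min\{1,\lambda\ell\}S^0_\lambda f(x)\le\kappa\ell,\qquad
\sum_\lambda\min\{1,\lambda\ell\}^2S^\ell_\lambda g(x)\le\kappa\ell^2,\label{R1}\\
\rho^T(I,\ell,x)\le\kappa\ell^2,\label{R2}\\
\sum_\lambda\min\{1,\lambda E(x)\}(S^0_\lambda f+S^0_\lambda g)(x\pm he_1)\le\kappa h^2.\label{R3}
\end{gather}

\begin{lemma}\label{exceptional}
The measure of the set of points of $X_0$ that are not regular satisfies the bound in \eqref{weak}.
\end{lemma}

\begin{proof}
There are $O(\Lambda)$ lengths and $O(\Lambda)$ sizes of intervals, and $\sum_I\nu(I)\lessapprox1$. Each set $X(I,L,I',w,\varsigma)$ satisfies the assumptions of Lemma \ref{pair}, because one of the two vectors joining a pair of points has $\varsigma\sigma>0$. The union of these sets therefore has measure $\lessapprox(h^{s_n(p)-2}/\kappa)^{2p}$. As $|X_0|\lesssim1$, the exponent $2p$ may be replaced by $p$.

For the other conditions we use Chebyshev's inequality. Condition \eqref{R2} is covered by Lemma \ref{boundary}. By Lemma \ref{linear}, the first sum in \eqref{R1} has $L^p$ norm $\lessapprox\ell^{\min\{1,n/p'\}}\le\ell^{s_n(p)-1}$. The second has $L^q$ norm $\lesssim\ell^s\|g\|_q$.

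For \eqref{R3}, note that $0\le E\le4h$ and that $\int E\,dx_1\le4h^2$ on every line parallel to $e_1$. Norms are now taken over $B(0,1)$. If $\lambda\le1/h$, we bound $S_\lambda^0f$ by its supremum on each such line. This gives
\[
\|\lambda E\,S^0_\lambda f(\cdot\pm he_1)\|_p\lesssim\lambda h^{1+1/p}\|S_\lambda^4f\|_p\lesssim(\lambda h)^{1+1/p}\lambda^{-s_n(p)}.
\]
If $\lambda>1/h$, H\"older's inequality gives
\[
\|\min\{1,\lambda E\}S^0_\lambda f(\cdot\pm he_1)\|_p
\le\|\lambda E\|_1^{1/(2p)}\|S^0_\lambda f\|_{2p}\lesssim(\lambda h^2)^{1/(2p)}\lambda^{-n/p'}.
\]
Since $n/p'>1/(2p)$ and $s_n(p)\le1+1/p$, the sum over $\lambda$ is $\lessapprox h^{s_n(p)}$. In the same way, the terms with $g$ have $L^q$ norms $\lesssim\min\{1,\lambda h\}^{1+1/q}\lambda^{-s}\|g\|_q$, and their sum is $\lesssim h^s\|g\|_q$.
\end{proof}

Fix a regular point $x$ and write $z=(x,t)=z(x)$. For each length $\ell$, let $I_\ell$ be a shortest interval that is rough at $(x,\ell)$. If there is none, let $I_\ell=[-1,1]$. Put
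\[
Q_\ell(c)=\ell^{-2}\big(G(z+\ell v_c)+G(z-\ell v_c)-2G(z)\big).
\]

\begin{lemma}\label{flat}
The following holds for every length $\ell$, with $\kappa_1=C\Lambda\kappa$.
\begin{itemize}
\item[(a)] On $z+\T(c_{I_\ell},\ell,1000\ell|I_\ell|)$, the function $G$ differs from a polynomial of degree at most two by at most $\kappa_1\ell^2$.
\item[(b)] If $T(x)-t\le4\ell$, then $c(x)\in5I_\ell$ and $|Q_\ell(c(x))|\le\kappa_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $G-m(z)Vf$ is within $C\kappa\ell^2$ of an affine function on $z+\T(0,\ell,A\ell)$. For $mVg$ this follows from Taylor's theorem and \eqref{R1}. Since $f\ge0$, the oscillation of $Vf$ on the tile is at most
\[
Vf(x,t+(A+2)\ell)-Vf(x,t-(A+2)\ell),
\]
which is $O(\kappa\ell)$ by \eqref{R1}. Therefore
\[
(m-m(z))Vf=(m-m(z))Vf(z)+O(\kappa\ell^2),
\]
and the first term on the right is affine up to $O(\kappa\ell^2)$. It remains to study $Vf$. Intervals with $|I|<h^{2p'}$ cause no trouble, since for them $0\le Vf_I\le\|f_I\|_1\lesssim h^2$.

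(a) Partition $[-1,1]$ into the maximal dyadic intervals that are separated from $I_\ell$ or shorter than $I_\ell$. None of them is rough at $(x,\ell)$, by the choice of $I_\ell$ and because $x\notin X(I,\ell,I_\ell,\ell,\varsigma)$. By maximality, each of them satisfies $|I|\ge|I_\ell|/2$ and $|c_I-c_{I_\ell}|\le11|I|$. Hence there are $O(\Lambda)$ of them, and the tile in (a) lies in $z+\T(c_I,\ell,A\ell|I|)$ for each of them. Now sum \eqref{taylor} with $k=3$.

(b) By \eqref{R2}, no interval $I$ with $c(x)\notin5I$ is rough, so $c(x)\in5I_\ell$. Partition $[-1,1]$ into the maximal dyadic intervals with $c(x)\notin5I$ or $|I|<h^{2p'}$. They satisfy $|c(x)-c_I|\le6|I|$, and there are $O(\Lambda)$ of them. Sum \eqref{taylor} with $k=2$, using \eqref{R2}.
\end{proof}

By part (a),
\begin{equation}\label{descent}
|Q_\ell(c)-Q_{\ell/2}(c)|\le20\kappa_1\qquad\text{for }c\in1000I_\ell.
\end{equation}
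Thus a good direction at one length remains good at the next, as long as it stays near the rough intervals. The following lemma deals with the changes of direction. It is here that we use the maximality of $z$ in the variable $t$.

\begin{lemma}\label{direction}
There is $c\in[-1,1]$ with $Q_h(c)\ge-C\Lambda^3\kappa$.
\end{lemma}

\begin{proof}
Let $\kappa_2=C\Lambda\kappa_1\ge20\kappa_1$, where $C$ is chosen in \eqref{quadratic} below. Let
\[
k_\ell=K\kappa_2\big(1+\log_2(\ell_1/\ell)\big),
\]
where $K$ is a large constant. We prove that for every length $\ell$,
\begin{equation}\label{H}
Q_\ell(c)\ge-k_\ell\quad\text{for some }c\in[-1,1]\cap100I_\ell.
\end{equation}
This holds for $\ell=\ell_1$, because $0\le G\lesssim\|u\|_1\lesssim\kappa$. Suppose that $w$ is the largest length for which it fails. By Lemma \ref{flat}(b), $T(x)-t>4w$.

Let $c_2$ be the center of $I_w$. Among the points of the nonempty compact set
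\[
\Sigma=\{c\in[-1,1]\cap1000I_{2w}:Q_{2w}(c)\ge-k_{2w}\},
\]
let $c_1$ be one closest to $c_2$. Put $d=|c_1-c_2|\le2$. By \eqref{descent}, $Q_w(c_1)\ge-k_w$, and so $c_1\notin100I_w$. Hence $I_w$ is rough at $(x,w)$, and $|I_w|<d/50$. Let $J=[c_2-d,c_2+d]$. Let $L$ be the least length greater than $w$ with $J\not\subset1000I_L$, and put $L=2\ell_1$ if there is none.

\emph{Step 1. If $L\le\ell_1$, then $I_L$ is rough at $(x,L)$ and separated from $I_w$.}
It is rough because $J\subset[-3,3]$. Suppose that it is not separated from $I_w$. Then
\[
|c_{I_L}-c_2|\le\tfrac52|I_L|+\tfrac d{20}\quad\text{and}\quad|c_{I_L}-c_2|+d>500|I_L|,
\]
so $|I_L|<d/400$. Let $c_3$ be a point given by \eqref{H} at the length $L$. Then
\[
|c_3-c_2|\le53|I_L|+d/20<d.
\]
In particular $c_3\in J$, so $c_3\in1000I_\ell$ for all lengths $2w\le\ell\le L$. Repeated use of \eqref{descent} shows that $c_3\in\Sigma$. This contradicts the choice of $c_1$.

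If $L=2w$, then Step 1 gives $x\in X(I_L,L,I_w,w,\varsigma)$, which is impossible. So we assume that $L\ge4w$.

\emph{Step 2. A quadratic approximation.}
Let $\Gamma(\sigma,\xi)=G(z+\sigma v_{c_2}+(0,2d\xi))$. For lengths $2w\le\ell\le L/2$ we have $J\subset1000I_\ell$. Lemma \ref{flat}(a) then gives quadratic polynomials $P_\ell$ with $|\Gamma-P_\ell|\le\kappa_1\ell^2$ on $[-\ell,\ell]^2$. Two consecutive ones satisfy $|P_{2\ell}-P_\ell|\lesssim\kappa_1\ell'^2$ on $[-\ell',\ell']^2$ for every $\ell'\ge\ell$. Summing these differences, we see that $P=P_{2w}$ satisfies
\begin{equation}\label{quadratic}
|\Gamma-P|\le\kappa_2\max\{w,|\sigma|,|\xi|\}^2\quad\text{on }[-L/2,L/2]^2.
\end{equation}
Write
\[
P=P(0)+a_1\sigma+a_2\xi+\tfrac12(b_{11}\sigma^2+2b_{12}\sigma\xi+b_{22}\xi^2),\qquad b=|b_{12}|.
\]
In these coordinates $v_{c_2}=(1,0)$ and $v_{c_1}=(1,\pm1)$. We know that $Q_w(c_2)<-k_w$ and $Q_{2w}(c_1)\ge-k_{2w}$. Subtracting and using \eqref{quadratic}, we get
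\[
2b+b_{22}\ge(K-8)\kappa_2.
\]
Since $z$ is a maximizer and $T(x)-t>4w\ge2dw$, we have $\Gamma(0,\pm w)\le\Gamma(0,0)$. By \eqref{quadratic}, this means that
\[
|a_2|/w+b_{22}/2\le2\kappa_2.
\]
For large $K$, the last two inequalities imply that
\begin{equation}\label{coefficients}
b\ge K\kappa_2/4,\qquad|b_{22}|\le2b,\qquad|a_2|\le2bw.
\end{equation}
If $L=2\ell_1$, then \eqref{quadratic} and $|\Gamma|\lesssim\kappa$ give $b\lesssim\kappa_2$. This is false for large $K$. Hence $L\le\ell_1$, and Step 1 applies.

\emph{Step 3. There are no maximizers on one side of $z$.}
Let $z'=z+\sigma v_c+(0,\tau)$, with parameters as in \eqref{forbidden} for $I'=I_w$, and with $b_{12}\sigma<0$. The coordinates of $z'$ are $(\sigma,\xi)$, where $|\xi|\le|\sigma|/100+w/50$. By \eqref{coefficients} and $|\sigma|\ge10w$,
\[
\partial_\xi P(\sigma,\xi)\le-b|\sigma|+2bw+2b|\xi|\le-b|\sigma|/2.
\]
Consequently
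\[
\Gamma(\sigma,\xi-|\sigma|/4)-\Gamma(\sigma,\xi)\ge\Big(\frac b8-\frac b{16}-2\kappa_2\Big)\sigma^2>0.
\]
Decreasing $t$ preserves the constraint $t\le T$, so $z'$ is not a maximizer. We have shown that $x\in X(I_L,L,I_w,w,\varsigma)$ with $\varsigma=-\operatorname{sign}b_{12}$. This contradicts the regularity of $x$ and proves \eqref{H}.
\end{proof}

\begin{proof}[Proof of \eqref{weak}]
By Lemma \ref{exceptional}, it suffices to show that $\Delta^2_{he_1}F(x)\ge-C\Lambda^3\kappa h^2$ at every regular point. Suppose first that $T(x)-t>4h$, and let $c$ be given by Lemma \ref{direction}. The points $z\pm hv_c$ lie below the graph of $T$, so $\Delta^2_{he_1}F(x)\ge h^2Q_h(c)$.

Suppose next that $T(x)-t\le4h$. Let $c=c(x)$ and
\[
E_\pm=T(x)\mp2hc-T(x\pm he_1).
\]
By concavity $E_\pm\ge0$, and $E_++E_-=E(x)$. The points $z_\pm=z\pm hv_c-(0,E_\pm)$ lie on or below the graph of $T$. By \eqref{R3}, $|G(z_\pm)-G(z\pm hv_c)|\lesssim\kappa h^2$. The claim now follows from Lemma \ref{flat}(b).
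\end{proof}

\begin{lemma}\label{unit}
Let $p_0<p<\infty$ and $1<s<\tilde s_n(p)$. The function in \eqref{model} satisfies
\[
\|(\Delta_h^2F)_-\|_p\lesssim\min\{1,|h|\}^s\|u\|_p\qquad(h\in\rn).
\]
\end{lemma}

\begin{proof}
Let $\|u\|_p=1$. Then $F\lesssim1$, and $F$ vanishes outside $B(0,1)$. After a rotation, we only need to consider increments $he_1$ with $0<h\le\ell_0$. We claim that there is $s'>s$ such that
\begin{equation}\label{weak p}
\big|\{\Delta^2_{he_1}F<-C\Lambda^3\eta\}\big|\lessapprox h^{s'p}\eta^{-p}\qquad(\eta>0).
\end{equation}
If $p\le p_1$, this is \eqref{weak} with $g=0$ and $\eta=\kappa h^2$. If $p\ge p_2$, it is \eqref{weak} with $f=0$ and $q=p$.

Let $p_1<p<p_2$. Put $s_1=s_n(p_1)$, and take $s_2<1+1/p_2$ close to $1+1/p_2$. Let $\omega=(s_2p_2-s_1p_1)/(p_2-p_1)$. Let $f$ be the restriction of $u$ to $\{u>\eta h^{-\omega}\}$, and let $g=u-f$. Then
\[
\|f\|_{p_1}^{p_1}\le(\eta h^{-\omega})^{p_1-p},\qquad\|g\|_{p_2}^{p_2}\le(\eta h^{-\omega})^{p_2-p}.
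\]
Apply \eqref{weak} with the exponents $p_1$, $p_2$ and $s_2$. Both terms are at most $h^{s'p}\eta^{-p}$, where $s'p=s_1p_1+\omega(p-p_1)$. Since $s'\to\tilde s_n(p)$ as $s_2\to1+1/p_2$, this proves \eqref{weak p}.

Integrating \eqref{weak p} over $h^2\le\eta\le C$, we get $\|(\Delta^2_{he_1}F)_-\|_p\lessapprox h^{s'}+h^2$. The logarithms are absorbed because $s<\min\{s',2\}$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $n\ge2$, $(2n-1)/(2n-2)<p<\infty$ and $\alpha>1$. Let $\Omega\subsetneq\rn$ be open and $u\in L^p(\Omega)$.
\begin{itemize}
\item[(i)] If $\alpha<\tilde s_n(p)$, then
\[
\|\Delta_h^2\M_{\alpha,\Omega}u\|_{L^p(\rn)}\le C|h|^\alpha\|u\|_{L^p(\Omega)}\qquad(h\in\rn),
\]
where $C$ depends only on $n$, $p$ and $\alpha$.
\item[(ii)] If $\sup\delta<\infty$ and $1<s<\min\{\alpha,\tilde s_n(p)\}$, then
\[
\|\M_{\alpha,\Omega}u\|_{W^{s,p}(\rn)}\le C\|u\|_{L^p(\Omega)},
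\]
where $C$ depends only on $n$, $p$, $\alpha$, $s$ and $\sup\delta$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume that $u\ge0$. Choose $\chi\in C_c^\infty(1/2,4)$ equal to one on $[1,2]$, and a radial $\zeta\in C_c^\infty(B(0,2\sqrt n))$ equal to one on $B(0,\sqrt n)$. Both take values in $[0,1]$. For $j\in\mathbb Z$ and $k\in\mathbb Z^n$, let
\[
F_{j,k}(x)=\sup_{0<r\le\delta(x)}\zeta(2^{-j}x-k)\chi(2^{-j}r)\frac{r^\alpha}{|B(x,r)|}\int_{B(x,r)}u\,dy,
\]
with $F_{j,k}=0$ outside $\Omega$. Then $\M_{\alpha,\Omega}u=\sup_{j,k}F_{j,k}$.

Map the ball $B(2^jk,2^j(2\sqrt n+10))$ onto $B(0,1)$ by a translation and a dilation. Then $2^{-j\alpha}F_{j,k}$ takes the form \eqref{model}, with $m$ independent of $j$ and $k$, and with
\[
T(x)=\min\big\{|b|^2-2x\cdot b:|b|\le1,\ b\notin\Omega\cap B(0,1)\big\}
\]
in the new coordinates. Indeed, $T(x)+|x|^2=\min\{\delta(x),1-|x|\}^2$ for $|x|<1$, and the cutoffs exclude the radii $r\ge1-|x|$. The function $T$ is concave and $2$-Lipschitz.

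Let $F^J=\sup_{j\le J,\,k}F_{j,k}$. By the Hardy--Littlewood theorem, $\|F^J\|_p\lesssim2^{J\alpha}\|u\|_p$. Wherever $F^J$ is finite,
\[
(\Delta_h^2F^J)_-\le\sup_{j\le J,\,k}(\Delta_h^2F_{j,k})_-.
\]
For fixed $j$, the balls above have bounded overlap. Hence Lemma \ref{unit} gives, for $1<s'<\tilde s_n(p)$,
\begin{equation}\label{sum}
\|(\Delta_h^2F^J)_-\|_p^p\lesssim\sum_{j\le J}2^{j\alpha p}\min\{1,2^{-j}|h|\}^{s'p}\,\|u\|_p^p.
\end{equation}

For (i), choose $s'>\alpha$. The sum in \eqref{sum} is then $O(|h|^{\alpha p})$, uniformly in $J$. Apply Lemma \ref{one-sided} and let $J\to\infty$. Fatou's lemma applies, since $\M_{\alpha,\Omega}u\le\delta^\alpha\M_0u$ is finite almost everywhere.

For (ii), choose $s<s'<\min\{\alpha,\tilde s_n(p)\}$. We have $F^J=\M_{\alpha,\Omega}u$ for some $J$ with $2^J\lesssim\sup\delta$, and the sum in \eqref{sum} is $O(|h|^{s'p})$. The claim follows from Lemma \ref{one-sided} and \eqref{nikolskii}.
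\end{proof}

\begin{corollary}
Let $p$ and $\alpha$ be as in Theorem \ref{main}, and let $1<s<\min\{\alpha,\tilde s_n(p)\}$. For every open set $\Omega\subsetneq\rn$ and every $u\in L^p(\Omega)$, we have $D\M_{\alpha,\Omega}u\in W^{s-1,p}_{\mathrm{loc}}(\rn)$. If $\Omega$ is bounded, then $\M_{\alpha,\Omega}\colon L^p(\Omega)\to W^{1,p}(\Omega)$ is continuous and compact.
\end{corollary}

\begin{proof}
On a given bounded set, $\M_{\alpha,\Omega}u=\M_{\alpha,\Omega\cap B}u$ for a sufficiently large ball $B$. This proves the first claim. If $\Omega$ is bounded, compactness follows from Theorem \ref{main}(ii) and Rellich's theorem. By sublinearity the operator is continuous into $L^p(\Omega)$, and compactness upgrades this to continuity into $W^{1,p}(\Omega)$.
\end{proof}

\section{Examples}\label{sec examples}

In this section $\Omega=(-4,4)^n$, $1\le\alpha<n$ and $1<p<\infty$. Suppose that \eqref{intro} holds for some $1<s<2$. Then
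\begin{equation}\label{assumed}
\|\Delta_h^2\M_{\alpha,\Omega}u\|_{L^p((-3,3)^n)}\lesssim|h|^s\|u\|_p\qquad(|h|\le1/2).
\end{equation}
We show that this forces $s\le\min\{\alpha,s_n(p)\}$. In particular, no $s>1$ is possible when $p\le p_0$ or $\alpha=1$. The first two examples are elementary.

\begin{example}
Let $u_\eps$ be the characteristic function of $B(0,\eps)$. For $|x|\le1$ and small $\eps$, we have $\M_{\alpha,\Omega}u_\eps(x)=\eps^\alpha\M_\alpha u_1(x/\eps)$. The function $\M_\alpha u_1$ is continuous and not affine, so one of its second differences is nonzero on some ball. Rescaling this ball and the increment in \eqref{assumed}, we get $\eps^{\alpha+n/p}\lesssim\eps^{s+n/p}$. Hence $s\le\alpha$.
\end{example}

\begin{example}
For $u=1$ we have $\M_{\alpha,\Omega}u=\delta^\alpha$. This equals $(4-\max\{x_1,x_2\})^\alpha$ where $1<x_1,x_2<2$ and the other coordinates lie in $(-1,1)$. Thus $|\Delta^2_{he_1}\M_{\alpha,\Omega}u|\gtrsim h$ on a set of measure $\gtrsim h$. Hence $s\le1+1/p$.
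\end{example}

The last example explains the exponent $n-(2n-1)/(2p)$. Two families of about $h^{-1/2}$ concentrations of mass produce almost $h^{-1}$ corners in the maximal function.

\begin{example}
Let $\gamma=n-\alpha$. Fix a large integer $M$ and put $N=4M^2$. Then fix $\eps>0$, small in terms of $M$, $n$ and $\alpha$. Let $K$ be a large integer and $h=\eps N^{-K}$. In this example $c$ and $C$ depend only on $n$ and $\alpha$, while $\lesssim$ may also depend on $p$, $M$ and $\eps$. Define
\[
\Sigma_i=\Big\{1+\eps M^{i-1}\sum_{k=1}^Kd_kN^{-k}:d_k\in\{0,\dots,M-1\}\Big\}\subset[1,1+\eps],\quad i=1,2.
\]
The number $d-Md'$ determines the digits $d$ and $d'$, and any two such numbers differ by less than $N/4$. Looking at the first differing digit, we see that distinct pairs $(a,b),(a',b')\in\Sigma_1\times\Sigma_2$ satisfy
\begin{equation}\label{separation}
|(a-b)-(a'-b')|\ge\max\Big\{\frac{3h}4,\ \frac{|a-a'|+|b-b'|}N\Big\}.
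\end{equation}
Let $D_i(a)=\dist(a,\Sigma_i)$. Since $\Sigma_i$ is covered by $M^k\le N^{k/2}$ intervals of length $\eps N^{-k}$, we have $|\{D_i\le\ell\}|\lesssim\ell^{1/2}$ for $h\le\ell\le2$.

The function $H_i(a)=(a-D_i(a))_+^\gamma$ is continuous and nondecreasing. It vanishes for $a\le1/2$ and is constant for $a\ge1+\eps$. Let $\varrho_i=\eps(D_i+h)$. Define $u_1$ by placing the mass $dH_1(\xi)$ uniformly on the ball $B(\xi e_1,\varrho_1(\xi))$, and $u_2$ by placing the mass $dH_2(\xi)$ uniformly on $B(-\xi e_1,\varrho_2(\xi))$. Let $u=u_1+u_2$.

Write $y=(y_1,y')$. We have $u_i(y)\lesssim\varrho_i(|y_1|)^{1-n}$, and $u_i$ is supported where $|y_1|\le2$ and $|y'|\le2\varrho_i(|y_1|)$. Therefore
\begin{equation}\label{norm}
\|u\|_p^p\lesssim\sum_i\int_0^2(D_i(a)+h)^{-(n-1)(p-1)}\,da
\lesssim K\max\{1,h^{1/2-(n-1)(p-1)}\}.
\end{equation}

Let $|x_1|\le\eps$ and $|x'|\le\eps$. Balls $B(x,r)$ with $r<1/4$ miss the support of $u$. For $1/4\le r\le4$, the ball meets the first coordinate axis in an interval $(-b,a)$, where $a,b\in[1/8,5]$ and
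\[
a-b=2x_1,\qquad r^2=(a+b)^2/4+|x'|^2.
\]
The function $\xi\mapsto|\xi e_1-x|$ has derivative at least $1/2$ for $\xi\ge1/8$. So the ball $B(\xi e_1,\varrho_1(\xi))$, $\xi\ge1/2$, lies inside $B(x,r)$ if $\xi<a-3\varrho_1(a)$, and outside it if $\xi>a+3\varrho_1(a)$. Since $a-D_1(a)$ is $2$-Lipschitz,
\[
\big(a-2D_1(a)-6\eps h\big)_+^\gamma\le\int_{B(x,r)}u_1\,dy\le\big(a-D_1(a)/2+6\eps h\big)_+^\gamma.
\]
The same holds for $u_2$, with $b$ and $D_2$. Put $D=D_1(a)+D_2(b)$ and $G_0(a,b)=(a^\gamma+b^\gamma)r^{-\gamma}$, where $x'$ is fixed. Then
\begin{equation}\label{two-sided}
G_0-CD-C\eps h\le r^{-\gamma}\int_{B(x,r)}u\,dy\le G_0-cD+C\eps h.
\end{equation}
The gradient of $G_0$ in $(a,b)$ vanishes when $a=b$ and $x'=0$. Hence $|\nabla G_0|\le C\eps$ in the convex region under consideration.

Fix $(a_0,b_0)\in\Sigma_1\times\Sigma_2$, and let $2x_1=a_0-b_0+\theta$ with $|\theta|\le h/4$. Given $r$, let $(a_1,b_1)\in\Sigma_1\times\Sigma_2$ be a pair with $D=|a-a_1|+|b-b_1|$. Then $D\ge|a_0-b_0+\theta-(a_1-b_1)|$. Whether or not the two pairs coincide, \eqref{separation} gives
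\[
D\ge|\theta|\quad\text{and}\quad|a-a_0|+|b-b_0|\le2ND.
\]
Thus $G_0(a,b)\le G_0(a_0,b_0)+C\eps ND$. We choose $\eps$ so small that the last term is absorbed by $-cD$ in \eqref{two-sided}. For a lower bound we use the radius with $(a,b)=(a_0+\theta,b_0)$. Together these give
\[
-C|\theta|-C\eps h\le|B(0,1)|\,\M_{\alpha,\Omega}u(x)-G_0(a_0,b_0)\le-c|\theta|+C\eps h.
\]
It follows that $\Delta^2_{he_1/10}\M_{\alpha,\Omega}u(x)\le-ch$ whenever $|\theta|\le\eps h$ and $|x'|\le\eps$.

By \eqref{separation}, these sets are disjoint for the $M^{2K}$ choices of $(a_0,b_0)$. Their total measure is $\gtrsim M^{2K}h\gtrsim h^{\log4/\log N}$. We insert this and \eqref{norm} in \eqref{assumed}, and let $K\to\infty$, to obtain
\[
s\le\frac{\log4}{\log N}+\max\Big\{1,\ n-\frac{2n-1}{2p}\Big\}.
\]
Finally let $M\to\infty$. Since $s>1$, we conclude that $s\le n-(2n-1)/(2p)$.
\end{example}

\end{document}
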